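\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\crk}{cr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Oi}{\mathcal O_\infty}

\keywords{Complexity rank; Purely infinite $C^*$-algebra; Uniform Roe algebra; UCT}
\subjclass[2020]{Primary 46L85, Secondary 46L35, 46L80, 19K35}

\begin{document}
\title[Complexity rank is unbounded]{Complexity rank is unbounded and obeys a logarithmic law}
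\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every ordinal up to $\omega$ is the complexity rank of a $C^*$-algebra. A separable unital purely infinite $C^*$-algebra has finite complexity exactly when it is nuclear, has the ideal property, and its ideals satisfy the UCT. Its rank is then, up to an error of one, the logarithm $\lfloor\log_2 3d\rfloor$ of a $K$-theoretic dimension $d$, and the lower bound holds for all unital $C^*$-algebras. As applications, the rank of $C_u^*|\Z^n|$ tends to infinity, the rank of $C_u^*|\Z^n|\otimes\Oi$ is exactly $\lfloor\log_2 3n\rfloor$, and the implication from complexity rank one to real rank zero has a converse for purely infinite algebras.
\end{abstract}
\maketitle

\section*{Introduction}

Guentner, Tessera and Yu \cite{GTY,GTY2} measure a metric space by the number of times it must be cut in two before only bounded pieces remain. The same idea applies to groupoids \cite{GWY}. Willett and Yu \cite{WY} carried it over to unital $C^*$-algebras, where a cut is made by an almost central positive contraction. Locally finite-dimensional algebras have complexity rank zero, an algebra has rank at most $k+1$ if it can be cut into pieces of rank at most $k$, and the definition continues through the ordinals. An algebra that appears at some stage has finite complexity.

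This hierarchy is tied to the Universal Coefficient Theorem (UCT). Separable algebras of finite complexity are nuclear and satisfy the UCT, and the UCT problem is equivalent to asking whether unital Kirchberg algebras with zero $K$-theory have rank one \cite{WY}. A good deal is known about the first two levels. Jaime and Willett \cite{JW} proved that a unital UCT Kirchberg algebra has rank one if its $K_1$-group is torsion free, and rank two otherwise. An and Liu \cite{AL} proved that rank one forces real rank zero. An, Li and Liu \cite{ALL} proved that unital A$\mathbb T$ algebras of real rank zero have rank at most one. Jaime and Willett ask in \cite[Section 6]{JW} which ordinals occur as ranks. As far as we know, no value above two had been shown to occur.

Uniform Roe algebras are natural candidates. The rank of $C_u^*|\Z^n|$ is at most $n$, with equality for $n\le2$ \cite{WY,AL}. However, other noncommutative dimensions do not detect $n$: the stable rank is always two \cite{LW}, and the nuclear dimension is always one \cite{GLZZ}.

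In this paper, we prove that the hierarchy is infinite, and we determine it for separable purely infinite algebras. We introduce a dimension $\dim_KA$, which counts the layers of cells needed to build the ideal-related $K$-theory of $A$. Theorem \ref{thm:lower} says that every unital $C^*$-algebra of rank $k<\omega$ satisfies
\[
\dim_KA\le\lfloor2^{k+1}/3\rfloor .
\]
Theorem \ref{thm:main} shows that this is sharp. A separable unital purely infinite algebra has finite complexity if and only if it is nuclear, has the ideal property, and all its ideals satisfy the UCT. If $d=\dim_KA$ is infinite, the rank is then $\omega$. Otherwise it is $\max\{1,\lfloor\log_23d\rfloor\}$ or one more, and the smaller value is taken when $[1_A]=0$. Thus the ranks of these algebras are precisely $1,2,\dots,\omega$.

Moreover, $C_u^*|\Z^n|$ has rank at least $\lfloor\log_23n\rfloor$, and $C_u^*|\Z^n|\otimes\Oi$ has exactly this rank. So a single cut can roughly halve the dimension, whereas a geometric cut of $\Z^n$ lowers it by one. We also show that $C_u^*|\Z\wr\Z|$ has rank $\omega$, that $X$ has property A if and only if $C_u^*(X)\otimes\Oi$ has finite complexity, and that complexity rank is not Morita invariant. For purely infinite algebras we obtain a converse to the theorem of An and Liu. We do not decide whether ranks above $\omega$ occur outside the purely infinite class, and we do not find the exact rank of $C_u^*|\Z^n|$ for $n\ge4$.

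The lower bound combines an approximate Mayer--Vietoris argument, in the spirit of \cite{Wi,JW}, with the ghost lemma for triangulated categories \cite{Ch}. The upper bound rests on Kirchberg's classification \cite{Ki}, in the form proved by Gabe \cite{G2}, and on a device of Enders \cite{En} that was used for simple algebras in \cite{JW}.

Section 1 defines the two invariants. Section 2 proves the Mayer--Vietoris estimate. Section 3 approximates purely infinite algebras by algebras with finitely many ideals, and Section 4 decomposes the latter. The main theorems and their applications are in Section 5.

\section{Preliminaries}

Ideals are closed and two-sided, and $\langle X\rangle$ is the ideal generated by $X$. We write $B_\infty=\prod_{\mathbb N}B/\bigoplus_{\mathbb N}B$ and $\Sigma B=C_0(\R,B)$. If $C$ is a subalgebra and $I$ an ideal of $A$, then $C/(C\cap I)\to A/I$ is isometric, so
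\begin{equation}\label{eq:dist}
\dist(c,C\cap I)=\dist(c,I)\qquad(c\in C).
\end{equation}
An algebra has the \emph{ideal property} if each ideal is generated by its projections. An ideal is \emph{compact} if its primitive ideal space is compact. Under the ideal property, this means that it is generated by finitely many projections. A separable nuclear purely infinite algebra is $\Oi$-stable if it has the ideal property or finitely many ideals \cite{PR,KR}.

\begin{definition}[\cite{WY,JW}]
A unital $C^*$-algebra $A$ \emph{decomposes over} a class $\mathcal A$ if each finite set $X\subseteq A$ and each $\varepsilon>0$ admit subalgebras $C,D,E\in\mathcal A$ containing $1_A$ and a positive contraction $h\in E$ such that

(i) $\|[h,x]\|<\varepsilon$ for $x\in X$;

(ii) $hx$, $(1-h)x$ and $h(1-h)x$ are within $\varepsilon$ of $C$, $D$ and $E$ respectively, for $x\in X$;

(iii) each contraction in $E$ is within $\varepsilon$ of both $C$ and $D$.

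Let $\D_0$ consist of the unital locally finite-dimensional algebras. For an ordinal $\alpha>0$, let $\D_\alpha$ consist of the unital algebras that decompose over $\bigcup_{\beta<\alpha}\D_\beta$. The \emph{complexity rank} $\crk(A)$ is the least $\alpha$ with $A\in\D_\alpha$, and $A$ has \emph{finite complexity} if such an $\alpha$ exists.
\end{definition}

\begin{remark}\label{rem:closure}
Each $\D_\alpha$ is closed under finite direct sums, quotients and unital inductive limits, and it contains every unital algebra that is locally in $\D_\alpha$ \cite[Lemmas 2.5--2.7]{JW}. By induction it is closed under passing to matrix algebras. Separable algebras of finite complexity are nuclear and satisfy the UCT \cite[Theorem 1.4]{WY}.
\end{remark}

\begin{lemma}\label{lem:basic}
Let $A\in\D_\alpha$. Then $A$ has the ideal property, and every countable subset of $A$ lies in a separable unital subalgebra belonging to $\D_\alpha$.
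\end{lemma}

\begin{proof}
Both claims are standard for $\alpha=0$, and we use induction. Let $a$ belong to an ideal $I$, and take a decomposition for $\{a\}$ and $\varepsilon$. By \eqref{eq:dist}, $ha$ is within $2\varepsilon$ of $C\cap I$, and $(1-h)a$ is within $2\varepsilon$ of $D\cap I$. These two ideals are generated by projections. So $a$ is within $4\varepsilon$ of the ideal generated by the projections of $I$.

For the second claim, take any decomposition with tolerance $\varepsilon/2$. Shrink $E$ to a separable algebra of no larger rank that contains $h$ and the approximants in (ii). Then shrink $C$ and $D$ in the same way, keeping also approximants of a countable dense subset of the new unit ball of $E$. This is a decomposition with tolerance $\varepsilon$ and separable pieces. Adjoining such pieces countably many times gives the required subalgebra.
\end{proof}

\begin{definition}
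A \emph{marking} of $B$ is a family of ideals $(B_i)_{i\in\Lambda}$ indexed by a finite set. A homomorphism is \emph{marked} if it maps the $i$th ideal into the $i$th ideal for each $i$. Subalgebras, quotients, products and suspensions carry the induced markings.

Let $Y$ be the set of subsets of $\Lambda$, and call $U\subseteq Y$ open if it is closed under passing to supersets. The continuous map
\[
\Prim B\to Y,\qquad \mathfrak p\mapsto\{i:B_i\not\subseteq\mathfrak p\},
\]
makes $B$ a $C^*$-algebra over $Y$. Its image is the \emph{support} $\supp B$. We call $B$ \emph{tight over} $Z\subseteq Y$ if this map is a homeomorphism onto $Z$.

An open set $U$ determines an ideal $B(U)$. The smallest open set containing a point $S$ gives $B_S=\bigcap_{i\in S}B_i$, where $B_\emptyset=B$. The subquotient of $B$ that lies over the single point $S$ is the \emph{stratum} at $S$. The \emph{cell} $\C[S]$ is the algebra $\C$ with support $\{S\}$.
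\end{definition}

Separable marked algebras are the objects of Kirchberg's category $KK(Y)$. We use the following facts from \cite[Sections 3--5]{MN}. The category is triangulated, $\Sigma^2\cong\mathrm{id}$, and the functors $B\mapsto B(U)$ are exact. For $Z\subseteq Y$, the category $KK(Z)$ is the full subcategory of algebras supported in $Z$.

(K1) $KK(Y;\C[S],B)=K_0(B_S)$.

(K2) A nuclear algebra whose strata satisfy the UCT lies in the bootstrap class generated by the cells. A morphism in this class is invertible if it is an isomorphism on all the groups $K_*(B_S)$. In particular, extensions of such algebras give exact triangles.

(K3) Every object of the bootstrap class over $Z$ is isomorphic to a nuclear, stable, purely infinite algebra that is tight over $Z$.

\begin{definition}
Let $\F_0$ be the class of objects isomorphic to finite direct sums of cells. Write $\mathcal X*\mathcal Y$ for the class of middle terms of exact triangles whose first and third terms lie in $\mathcal X$ and $\mathcal Y$. This operation is associative. Put
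\[
\F_d=\F_0*\Sigma\F_0*\cdots*\Sigma^d\F_0 .
\]
An object of $\F_d$ is a \emph{complex of dimension at most $d$}. It has \emph{skeleta} $0=N^{-1}\to N^0\to\cdots\to N^d=N$, where the cone of $N^{j-1}\to N^j$ lies in $\Sigma^j\F_0$. It is a complex \emph{over $Z$} if only cells $\C[S]$ with $S\in Z$ are used.
\end{definition}

The complexes form a triangulated subcategory. By (K1) there are no nonzero morphisms from $\F_0$ to $\Sigma\F_0$, so $\F_0*\F_0=\F_0$. Hence $\F_d*\Sigma\F_d$ equals $\F_{2d+1}$ for even $d$ and $\F_{2d}$ for odd $d$. The numbers
\[
m_k=\lfloor2^{k+1}/3\rfloor=0,\,1,\,2,\,5,\,10,\,21,\dots
\]
follow the same recursion, so
\begin{equation}\label{eq:double}
\F_{m_k}*\Sigma\F_{m_k}=\F_{m_{k+1}}.
\end{equation}
Let $\lambda(d)$ be the least $k\ge1$ with $m_k\ge d$. Then $\lambda(0)=1$, and $\lambda(d)=\lfloor\log_23d\rfloor$ for $d\ge1$.

For a complex $N$ and a marked algebra $B$, not necessarily separable, let $[N,B]$ be the direct limit of $KK(Y;N,B')$ over the separable subalgebras $B'\subseteq B$. This is cohomological in $N$ and homotopy invariant in $B$, and it has long exact sequences for mapping cones. By (K1) and the five lemma, it commutes with inductive limits in $B$. For the same reason, it inverts every marked homomorphism that is an isomorphism on all $K_*(B_S)$. This applies to the inclusion of an ideal in the mapping cone of the quotient map. So every extension gives a long exact sequence.

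\begin{definition}
For a class $\mathcal X$ of complexes, write $B\in\overline{\mathcal X}$ if, for every complex $N$, every element of $[N,B]$ factors through an object of $\mathcal X$. The \emph{$K$-theoretic dimension} $\dim_KA$ of a $C^*$-algebra $A$ is the least $d\ge0$ such that $A\in\overline{\F_d}$ for every marking of $A$. If there is no such $d$, it is $\infty$.
\end{definition}

AF algebras have dimension zero. Tensoring with $\Oi$, or with a nonzero corner of $\Oi$, changes neither the ideal lattice nor the groups $[N,A]$. So it preserves $\dim_K$.

\begin{lemma}\label{lem:glue}
Let $N_1\xrightarrow{z}N\to N_2$ be an exact triangle of complexes, and let $x\in[N,B]$. If $xz$ factors through a complex $N_3$, then $x$ factors through an object of $\{N_3\}*\{N_2\}$. Consequently $\overline{\mathcal X}*\overline{\mathcal Y}\subseteq\overline{\mathcal X*\mathcal Y}$.
\end{lemma}

\begin{proof}
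Write $xz=ba$ with $a\colon N_1\to N_3$. Then $(x,b)$ factors through the cone of $(z,-a)\colon N_1\to N\oplus N_3$. This cone lies in $\{N_3\}*\{N_2\}$ by the octahedral axiom.

Now let $B'\to B\to B''$ be exact with $B'\in\overline{\mathcal X}$ and $B''\in\overline{\mathcal Y}$. Factor the image of $x$ in $[N,B'']$ through some $N_2\in\mathcal Y$, and complete $N\to N_2$ to a triangle. Then $xz$ lifts to $B'$, so it factors through $\mathcal X$.
\end{proof}

\begin{lemma}\label{lem:cells}
Let $B$ be separable with support $Z$. There are complexes $N_l$ over $Z$ and compatible morphisms $N_1\to N_2\to\cdots\to B$ such that $\varinjlim K_*(N_l(U))=K_*(B(U))$ for every open $U$, and $\varinjlim[N,N_l]=[N,B]$ for every complex $N$.
\end{lemma}

\begin{proof}
All the groups involved are countable. By (K1), we can add cells or suspended cells one at a time so that, for $S\in Z$, every class of $K_*(B_S)$ is eventually hit, and every class of $K_*((N_l)_S)$ that vanishes in $K_*(B_S)$ is eventually killed. This gives the first claim for the smallest open neighbourhoods of the points of $Z$. Any other nonempty open subset of $Z$ is a union of two smaller ones, so the Mayer--Vietoris sequence gives it for all $U$. The second claim follows from (K1) and the five lemma.
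\end{proof}

\section{A Mayer--Vietoris estimate}

In a decomposition, $E$ is only nearly contained in $C$ and $D$. The first lemma deals with this. Its averaging argument comes from \cite{CSSWW}.

\begin{lemma}\label{lem:near}
For every $\eta>0$ there is $\gamma>0$ with the following property. Let $E,C\subseteq A$ contain $1_A$, with $E$ separable and nuclear, and suppose that every contraction in $E$ is within $\gamma$ of $C$. Then there are unitaries $v_l\in A$ with $\|v_l-1\|<\eta$ and $\dist(e,v_l^*Cv_l)\to0$ for all $e\in E$.
\end{lemma}

\begin{proof}
Let $\delta>0$. By \cite[Theorem 2.3]{HKW}, there is $\gamma$, depending only on $\delta$, such that any finite set of contractions in $E$ is moved by less than $\delta$ by some $*$-homomorphism $\theta\colon E\to C$.

Fix a finite self-adjoint set $F\subseteq E$ and $\varepsilon>0$. By \cite[Theorem 3.1]{Ha}, there is a convex combination $t=\sum_j\lambda_ja_j^*\otimes a_j$, with contractions $a_j\in E$, such that $\|\sum_j\lambda_ja_j^*a_j-1\|<\delta$ and $\|et-te\|<\varepsilon$ in the projective tensor norm for $e\in F$. Choose $\theta$ for the elements $a_j^*$, and put $w=\sum_j\lambda_j\theta(a_j^*)a_j$. Then
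\[
\|w-1\|<2\delta,\qquad \|\theta(e)w-we\|<\varepsilon\quad(e\in F).
\]
It follows that $\|[w^*w,e]\|<2\varepsilon$ for $e\in F$. If $\delta$ is small enough in terms of $\eta$, the unitary $v=w|w|^{-1}$ satisfies $\|v-1\|<\eta$. Moreover $\max_{e\in F}\|\theta(e)-vev^*\|$ tends to zero with $\varepsilon$. Now let $F$ run through an increasing sequence with dense union.
\end{proof}

\begin{lemma}\label{lem:sequence}
Let $B^{(l)}$ be subalgebras of a marked algebra $B$, and let $x\in[N,B]$. If the image of $x$ in $[N,B_\infty]$ comes from the subalgebra $\prod B^{(l)}/\bigoplus B^{(l)}$, then $x$ comes from $[N,B^{(l)}]$ for all large $l$.
\end{lemma}

\begin{proof}
By \eqref{eq:dist}, the marking of this subalgebra is also its marking as a quotient of $\prod B^{(l)}$. The coordinate projections show that $[\Sigma N,\bigoplus B^{(l)}]=\bigoplus[\Sigma N,B^{(l)}]$ injects into $[\Sigma N,\prod B^{(l)}]$. So the given class lifts to some $y\in[N,\prod B^{(l)}]$. In $[N,\prod B]$, the difference between $y$ and the diagonal image of $x$ comes from $\bigoplus[N,B]$. Hence it vanishes in almost all coordinates.
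\end{proof}

\begin{proposition}\label{prop:MV}
Suppose that a separable unital algebra $A$ decomposes over the class of nuclear algebras with $\dim_K\le d$. Then $A\in\overline{\F_d*\Sigma\F_d}$ for every marking.
\end{proposition}

\begin{proof}
Let $x\in[N,\Sigma A]$. It suffices to factor $x$ through $\Sigma\F_d*\F_d$.

Choose decompositions $(C_n,D_n,E_n,h_n)$ for increasing finite sets with dense union, with tolerances tending to zero. Lemma \ref{lem:near} gives conjugates $C_{n,l}$ of $C_n$ and $D_{n,l}$ of $D_n$, by unitaries that tend to $1$ uniformly in $l$ as $n\to\infty$, such that the subalgebras
\[
\mathbf C_n=\textstyle\prod_lC_{n,l}/\bigoplus_lC_{n,l},\qquad
\mathbf D_n=\textstyle\prod_lD_{n,l}/\bigoplus_lD_{n,l}
\]
of $\mathbf A=A_\infty$ both contain $E_n$. For every $a\in A$, the numbers
\[
\|[h_n,a]\|,\quad \dist(h_na,\mathbf C_n),\quad \dist((1-h_n)a,\mathbf D_n),\quad \dist(h_n(1-h_n)a,E_n)
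\]
tend to zero. Put
\[
W_n=\{f\in\Sigma\mathbf A:\ f(t)\in\mathbf C_n\ (t\le0),\ \ f(0)\in E_n,\ \ f(t)\in\mathbf D_n\ (t\ge0)\}.
\]

The element $h=(h_n)\in\mathbf A_\infty$ commutes with $A$. So for $r\in[0,1]$ we have marked homomorphisms
\[
\theta_r\colon C_0(0,1)\otimes A\to\Sigma(\mathbf A_\infty)\subseteq(\Sigma\mathbf A)_\infty,
\qquad \theta_r(g\otimes a)(t)=g(t+rh)a,
\]
where $g$ is extended by zero. They form a homotopy, and $\theta_0$ is the inclusion.

If $t\le0$, the function $s\mapsto g(t+s)$ vanishes at $0$. Hence $g(t+h)a$ lies in the closure of $C^*(1,h)ha$, and therefore in $\prod\mathbf C_n/\bigoplus\mathbf C_n$. If $t\ge0$, the function vanishes at $1$, so the value lies in $\prod\mathbf D_n/\bigoplus\mathbf D_n$. If $t=0$, it vanishes at both ends, so the value lies in $\prod E_n/\bigoplus E_n$. Approximating by piecewise linear functions of $t$, we see that $\theta_1$ takes values in $\prod W_n/\bigoplus W_n$. The inclusion $C_0(0,1)\otimes A\subseteq\Sigma A$ is a homotopy equivalence. So by Lemma \ref{lem:sequence}, the image of $x$ in $[N,\Sigma\mathbf A]$ comes from some $x'\in[N,W_n]$. Fix this $n$.

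Evaluation at $0$ gives an extension of marked algebras
\[
0\to C_0((-\infty,0),\mathbf C_n)\oplus C_0((0,\infty),\mathbf D_n)\to W_n\to E_n\to0 .
\]
The image of $x'$ in $[N,E_n]$ factors through some $N_2\in\F_d$. Complete to a triangle $N_1\xrightarrow{z}N\to N_2$. Then $x'z$ comes from the kernel of the extension. Thus the image of $xz$ in $[N_1,(\Sigma A)_\infty]$ comes from $\prod J_l/\bigoplus J_l$, where
\[
J_l=C_0((-\infty,0),C_{n,l})\oplus C_0((0,\infty),D_{n,l})\subseteq\Sigma A .
\]
By Lemma \ref{lem:sequence} again, $xz$ comes from some $J_l\cong\Sigma C_{n,l}\oplus\Sigma D_{n,l}$. So $xz$ factors through $\Sigma\F_d$, and Lemma \ref{lem:glue} completes the proof.
\end{proof}

To bound $\dim_K$ from below we use iterated index maps. Given ideals $I_1^\pm,\dots,I_n^\pm$ of $A$, put
\[
A^{[j]}=\bigcap_{i\le j}(I_i^+\cap I_i^-)\cap\bigcap_{i>j}(I_i^++I_i^-).
\]
Then $A^{[j-1]}$ is the sum of its intersections with $I_j^+$ and $I_j^-$, and these meet in $A^{[j]}$. Let $\partial_j\colon K_*(A^{[j-1]})\to K_{*+1}(A^{[j]})$ be the Mayer--Vietoris boundary map.

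\begin{lemma}\label{lem:ghost}
If $\partial_n\cdots\partial_1\ne0$, then $\dim_KA\ge n$.
\end{lemma}

\begin{proof}
Mark $A$ by the $2n$ ideals. The $\partial_j$ are natural transformations between homological functors on $KK(Y)$. They vanish on $\F_0$ and $\Sigma\F_0$ by parity.

Let $N\in\F_{n-1}$ and $\xi\in K_*(N^{[0]})$. Then $\partial_1\xi$ vanishes in the cone of $N^{n-2}\to N$, so it comes from $N^{n-2}$. By induction $\partial_j\cdots\partial_1\xi$ comes from $N^{n-1-j}$, and so $\partial_n\cdots\partial_1\xi=0$.

Every class in $K_*(A^{[0]})$ comes from a separable subalgebra, and hence from a complex by Lemma \ref{lem:cells}. If $\dim_KA<n$, it therefore comes from an object of $\F_{n-1}$ and is killed by $\partial_n\cdots\partial_1$.
\end{proof}

\section{Approximation by blocks}

A \emph{block} is a separable nuclear $\Oi$-stable algebra with finitely many ideals, each of which satisfies the UCT and has finitely generated $K$-theory. With any marking a block is a complex, as one sees by filtering it by its strata. Conversely, by (K3), a complex over $Z$ is isomorphic to a stable block that is tight over $Z$. Every class in $K_0$ of this block is the class of a full projection. Cutting down, we can make the block unital, with any prescribed class of the unit.

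For an ideal $I$ of a marked algebra $M$, let $U_I$ be the smallest open subset of $Y$ containing $\supp I$. Call a marked homomorphism $\phi\colon M\to B$ \emph{full} if $\langle\phi(I)\rangle=B(U_I)$ for all $I$. We need the following form of Kirchberg's classification.

\begin{theorem}[{\cite[Theorems E, F and G]{G2}}]\label{thm:gabe}
Let $M$ and $B$ be separable, nuclear and marked. Suppose that $B$ is $\Oi$-stable and that $B_S$ is compact for all $S\in\supp M$.

{\rm(i)} Every $x\in KK(Y;M,B)$ is the class of a full homomorphism. It can be taken unital if $M$ and $B$ are unital, $x$ preserves the class of the unit, and $B(U_M)=B$.

{\rm(ii)} Full homomorphisms with the same class are approximately unitarily equivalent, provided that $B$ is stable or that both maps are unital.

{\rm(iii)} Let two separable nuclear $\Oi$-stable algebras be tight over an arbitrary space $X$. If both are stable, every $KK(X)$-equivalence between them is the class of an isomorphism over $X$. The same holds if both are unital and the equivalence preserves the class of the unit.
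\end{theorem}

For (i) and (ii), Gabe's theorems are applied to the space $\supp M$, acting on $B$ by $V\mapsto\sum_{S\in V}B_S$. This action is upper semicontinuous and compact, and it has the same equivariant Kasparov modules as the marking.

Intersections of compact ideals need not be compact. The next lemma gets around this.

\begin{lemma}\label{lem:factor}
Let $A$ be separable, nuclear and $\Oi$-stable, with the ideal property. Let $\phi\colon M\to A$ be a homomorphism from a block. Mark $A$ by a family that includes all the ideals $\langle\phi(I)\rangle$, and put $M_i=\phi^{-1}(A_i)$. Let $T$ be a block that is tight over some $Z\supseteq\supp A$, and let $[\phi]=zy$ with $y\in KK(Y;M,T)$ and $z\in KK(Y;T,A)$. Assume either that

{\rm(a)} $A$ is stable, or that

{\rm(b)} $M$, $T$, $A$ and $\phi$ are unital, $y$ and $z$ preserve the unit classes, and $Z=U_M$.

\noindent Then $\phi$ is full. Moreover $y$ and $z$ are the classes of marked homomorphisms $\psi$ and $\chi$, unital in case {\rm(b)}, such that

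{\rm(i)} $\psi$ is full;

{\rm(ii)} $\langle\chi(T(U))\rangle=A(U)$ whenever $A(U)$ is compact;

{\rm(iii)} $\chi\psi$ is approximately unitarily equivalent to $\phi$.
\end{lemma}

\begin{proof}
Let $\mathfrak p\in\Prim M$ lie over $S$, and let $I$ be the smallest ideal of $M$ not contained in $\mathfrak p$. Then $i\in S$ if and only if $\phi(I)\subseteq A_i$. So $A_S=\langle\phi(I)\rangle$, and this ideal is compact. Every ideal of $M$ is a sum of such ideals $I$, so $\phi$ is full. Theorem \ref{thm:gabe}(i) gives $\psi$.

To construct $\chi$, consider new markings indexed by $Z$, namely $(T_S)_{S\in Z}$ on $T$ and $(A_S)_{S\in Z}$ on $A$. Since $T(U)=\sum_{S\in U\cap Z}T_S$, they have the same equivariant Kasparov modules as the old markings.

Let $J=(J_S)_{S\in Z}$ run through the families of compact ideals $J_S\subseteq A_S$ with $J_{S'}\subseteq J_S$ whenever $S\subseteq S'$. Write $A^J$ for $A$ marked by $J$. By the ideal property, $A$ with its new marking is the inductive limit of the $A^J$. As $T$ is a complex, $z$ comes from a morphism $T\to A^J$ for some $J$. After enlarging $J$, we also have $\sum_{S\in U\cap Z}J_S=A(U)$ whenever $A(U)$ is compact.

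In the new marking, the primitive ideal of $T$ over $S$ lies over $\{S'\in Z:S'\subseteq S\}$. The corresponding intersection of marking ideals in $A^J$ is the compact ideal $J_S$. So Theorem \ref{thm:gabe}(i) gives $\chi$ with $\langle\chi(T_S)\rangle=J_S$ for $S\in Z$, which proves (ii).

Finally, $\langle\chi\psi(I)\rangle=\langle\chi(T(U_I))\rangle=A(U_I)$ for every ideal $I$ of $M$, because $A(U_I)=\langle\phi(I)\rangle$ is compact. Thus $\chi\psi$ is full, and (iii) follows from Theorem \ref{thm:gabe}(ii).
\end{proof}

\begin{proposition}\label{prop:limit}
Let $A$ be separable, unital, nuclear and $\Oi$-stable. Suppose that $A$ has the ideal property and that its ideals satisfy the UCT. Then $A$ is an inductive limit of unital blocks with unital connecting maps.
\end{proposition}

\begin{proof}
We write $B=A\otimes\K$ as a limit of stable blocks. This suffices, since the unit of $A$ is equivalent to a projection from some stage, and we can cut down by that projection.

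List the compact ideals $I_1,I_2,\dots$ of $B$, and list the elements of each $K_*(I_r)$. Starting from $M^1=0$, we construct blocks $M^j$ and homomorphisms $\phi_j\colon M^j\to B$ and $\psi_j\colon M^j\to M^{j+1}$.

Given $\phi_j$, mark $B$ by $I_1,\dots,I_j$ and by all the ideals $\langle\phi_j(I)\rangle$. Mark $M^j$ by the preimages, and put $Z=\supp B$. By Lemma \ref{lem:cells}, $[\phi_j]$ factors through a complex $N$ over $Z$ with the following two properties.

(1) For each $i$, the kernel of $K_*(\phi_j^{-1}(B_i))\to K_*(B_i)$, which is finitely generated, maps to zero in $K$-theory of the $i$th ideal of $N$.

(2) For $r\le j$, the first $j$ classes of $K_*(I_r)$ come from the corresponding ideal of $N$.

\noindent Let $M^{j+1}$ be a stable block, tight over $Z$ and isomorphic to $N$. Lemma \ref{lem:factor} gives $\psi_j$ and $\phi_{j+1}$.

Put $M=\varinjlim M^j$. It is stable and $\Oi$-stable, and its ideals satisfy the UCT. Conjugating the $\phi_j$ successively by multiplier unitaries, we can make $\phi_l\psi_{l-1}\cdots\psi_j$ converge pointwise as $l\to\infty$, for each $j$. We obtain $\phi\colon M\to B$ whose restriction to each $M^j$ is approximately unitarily equivalent to $\phi_j$.

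The compact ideals of $M$ are those generated by ideals of the $M^j$. By Lemma \ref{lem:factor}(ii), every compact ideal of $B$ is generated by the image of one of them. At stage $j$, the algebras $B$ and $M^{j+1}$ have the same support. So $B(U)\subseteq B(U')$ if and only if $M^{j+1}(U)\subseteq M^{j+1}(U')$. As $\phi_j$ and $\psi_j$ are full, $\langle\phi_j(I)\rangle\subseteq\langle\phi_j(I')\rangle$ implies $\langle\psi_j(I)\rangle\subseteq\langle\psi_j(I')\rangle$. Likewise, if $\langle\phi_j(I)\rangle=B_i$, then $\langle\psi_j(I)\rangle$ is the $i$th ideal of $M^{j+1}$.

Hence $I\mapsto\langle\phi(I)\rangle$ is an order isomorphism on compact ideals, and so on all ideals. By (1) and (2), $\phi$ is an isomorphism on the $K$-theory of each compact ideal. By continuity the same holds for every ideal.

Thus $M$ and $B$ are tight over $X=\Prim B$, and the UCT makes $\phi$ a $KK$-equivalence on every ideal. A morphism with this property is invertible in $E(X)$ \cite[Theorem 3.10]{DM}. For tight separable nuclear algebras, $E(X)$ agrees with $KK(X)$ \cite[Theorem 6.2]{G1}. Theorem \ref{thm:gabe}(iii) now gives $M\cong B$.
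\end{proof}

\section{Decompositions of blocks}

Let the circle act on a unital algebra $B$, with spectral subspaces $B^{(j)}$. Put
\[
L_n(B)=\{(b_{st})\in M_n(B):b_{st}\in B^{(s-t)}\}.
\]
This is a unital subalgebra of $M_n(B)$, and it is isomorphic to a corner of $B\rtimes\mathbb T$. The next lemma is an ideal-related form of the device of Enders \cite{En}; compare \cite[Section 5]{JW}.

\begin{lemma}\label{lem:enders}
Let $T$ be a unital block that is tight over $Z$. Let $B$ be separable, unital, nuclear and $\Oi$-stable, with support $Z$ and with $B_S$ compact for $S\in Z$. Suppose that a circle action $\gamma$ on $B$ preserves the marking, and that $L_n(B)\in\D_{k-1}$ for all $n$. If $\mathrm{id}_T$ factors in $KK(Y)$ as $T\to B\to T$ by morphisms preserving the unit classes, then $T\in\D_k$.
\end{lemma}

\begin{proof}
Realize the two morphisms by unital full homomorphisms $\psi\colon T\to B$ and $\chi\colon B\to T$. Let $c\in M_n$ be the cyclic shift. Define $\iota_n\colon B\to B\otimes M_n$ by $\iota_n(b)=b\otimes c^j$ for $b\in B^{(j)}$. Diagonalizing $c$ shows that $\iota_n$ is unitarily equivalent to $\bigoplus_{\zeta^n=1}\gamma_\zeta$. So it is a marked homomorphism of class $n[\mathrm{id}_B]$.

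Embed $M_{n+1}\oplus M_n$ unitally in $\Oi$ so that minimal projections of the two summands have classes $1$ and $-1$. Define
\[
\Theta_n=(\chi\otimes\mathrm{id})\circ(\iota_{n+1}\oplus\iota_n)\circ\psi\colon\ T\to T\otimes(M_{n+1}\oplus M_n)\subseteq T\otimes\Oi .
\]
Since $T$ and $B$ have the same support, $\Theta_n(T(U))$ generates $T(U)\otimes\Oi$. So $\Theta_n$ is full. Its class is $(n+1)-n=1$ times that of $x\mapsto x\otimes1$. By Theorem \ref{thm:gabe}(ii), these two maps are approximately unitarily equivalent.

Let $X\subseteq T$ be finite. Approximate $\psi(X)$ by a finite set $F$ of sums of homogeneous elements with degrees in $[-r,r]$. For large $n$, regard $\Z/n$ as a cycle and choose two edges $a$ and $b$ that are as far apart as possible. Choose $h\colon\Z/n\to[0,1]$ with increments $O(1/n)$, equal to $0$ within distance $r$ of $a$ and to $1$ within distance $r$ of $b$. View $h$ as a diagonal element of $M_n(B)$.

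Let $C\subseteq M_n(B)$ consist of the matrices whose $(s,t)$ entry has degree equal to the signed length of the path from $t$ to $s$ that avoids $a$. Define $D$ in the same way using $b$. Let $E\subseteq C\cap D$ consist of those matrices that are block diagonal for the two arcs between $a$ and $b$. Then $C\cong D\cong L_n(B)$, and $E\cong L_{n'}(B)\oplus L_{n-n'}(B)$ for some $n'$. We have $h\in E$, and for $x\in F$,
\[
h\iota_n(x)\in C,\qquad(1-h)\iota_n(x)\in D,\qquad h(1-h)\iota_n(x)\in E,
\]
while $\|[h,\iota_n(x)]\|=O(1/n)$.

Take the direct sum of these data for $n+1$ and $n$, and apply $\chi\otimes\mathrm{id}$. By Remark \ref{rem:closure}, this decomposes $\Theta_n(X)$ over $\D_{k-1}$ with as small a tolerance as we wish. After a unitary conjugation it decomposes $X\otimes1$. Finally, since $T$ is $\Oi$-stable, there are isomorphisms $T\otimes\Oi\to T$ that send $x\otimes1$ arbitrarily close to $x$ for all $x\in X$.
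\end{proof}

\begin{proposition}\label{prop:block}
Let $k\ge1$, and let $T$ be a unital block that is tight over $Z$. Suppose that $T$ is isomorphic to a complex over $Z$ of dimension at most $m_k$, and that $[1_T]$ comes from $K_0$ of its $0$-skeleton. Then $T\in\D_k$.
\end{proposition}

\begin{proof}
Let $P$ be the $m_{k-1}$-skeleton. As in \eqref{eq:double}, the cone of $P\to T$ lies in $\Sigma\F_{m_{k-1}}$. So $T$ is the cone of a morphism $f\colon Q\to P$ between complexes over $Z$ of dimension at most $m_{k-1}$. The class $[1_T]$ is the image of some $u\in K_0(P)$ that comes from the $0$-skeleton. We find an algebra $B$ to which Lemma \ref{lem:enders} applies.

We use the exact triangles given by the Toeplitz extensions of graph algebras and of crossed products by $\Z$ \cite{Pi}. They hold in $KK(Y)$ when the marking comes from invariant ideals of the coefficient algebra. Indeed, the inclusion of the coefficient algebra in the Toeplitz algebra is an isomorphism on the $K$-theory of each such ideal, and so it is invertible by (K2).

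\emph{The case $k=1$.} Here $P$ and $Q$ are sums of cells. By (K1), morphisms between such sums are integer matrices in which the entry from $\C[S]$ to $\C[S']$ vanishes unless $S\subseteq S'$. Put $R=P\oplus Q\oplus\bigoplus_{S\in Z}\C[S]$, and extend $f$ by zero to an endomorphism $g$ of $R$. Let $H$ be the endomorphism of $R$ whose permitted entries all equal one fixed integer, larger than the absolute values of the entries of $g$. Set
\[
G=1+\begin{pmatrix}H+g&H\\H&H\end{pmatrix}.
\]
Form the graph with a vertex for each cell of $R\oplus R$ and with $G_{wv}$ edges from $v$ to $w$. Each vertex carries at least two loops. There is an edge from a vertex labelled $S$ to one labelled $S'$ exactly when $S\subseteq S'$. So the graph algebra $C^*(G)$ is purely infinite and tight over $Z$, and its ideals are gauge invariant \cite{Ra}.

This algebra is the cone of $1-G$. A row operation and a column operation turn $G-1$ into $g\oplus H$. Hence $T$ is a direct summand of $C^*(G)$ in $KK(Y)$.

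Write the image of $[1_T]$ as $\sum_vn_v[p_v]$, where the $p_v$ are the vertex projections. The sum of the columns of $G-1$ has strictly positive entries and represents zero, so we may assume that all $n_v\ge1$. Let $B$ be the corner of a matrix algebra over $C^*(G)$ given by $\bigoplus_vp_v^{\oplus n_v}$, with the gauge action. The algebra $C^*(G)\rtimes\mathbb T$ is AF \cite[Chapter 7]{Ra}, so each $L_n(B)$ is AF. Lemma \ref{lem:enders} applies.

\emph{The case $k\ge2$.} Let $B_0$ be a unital block, tight over $Z$, that is isomorphic to $P\oplus Q$ with unit class $(u,0)$. By induction $B_0\in\D_{k-1}$. The morphism
\[
\begin{pmatrix}1&-f\\0&1\end{pmatrix}
\]
is invertible and fixes $(u,0)$. By Theorem \ref{thm:gabe}(iii), it equals $[\alpha^{-1}]$ for an automorphism $\alpha$ of $B_0$ that preserves every ideal.

Put $B=(B_0\rtimes_\alpha\Z)\otimes\Oi$, with the induced marking and the dual action. Its support is $Z$, its ideals $B_S$ are compact, and $L_n(B)\cong M_n(B_0)\in\D_{k-1}$. It is the cone of
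\[
1-[\alpha^{-1}]=\begin{pmatrix}0&f\\0&0\end{pmatrix}.
\]
Therefore $B\cong T\oplus Q\oplus\Sigma P$ in $KK(Y)$, with $[1_B]$ corresponding to $([1_T],0,0)$. Lemma \ref{lem:enders} applies again.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $A$ be as in Proposition \ref{prop:limit}, and let $k\ge1$. Suppose that for every marking there are a finite sum $P$ of cells over $\supp A$ and a morphism $e\colon P\to A$, such that $[1_A]\in e_*K_0(P)$ and the cone of $e$ lies in $\overline{\F_{m_k}}$. Then $A\in\D_k$.
\end{proposition}

\begin{proof}
Let $\phi\colon M\to A$ be a unital homomorphism from a unital block. By Proposition \ref{prop:limit} and Remark \ref{rem:closure}, it suffices to factor $\phi$ unitally through an algebra in $\D_k$, up to approximate unitary equivalence. Mark $A$ and $M$ as in Lemma \ref{lem:factor}, and put $Z=U_M$. As $\phi$ is unital, $A(Z)=A$, so $Z\supseteq\supp A$.

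Choose $e$, and choose $p\in K_0(P)$ with $e_*p=[1_A]$. By Lemma \ref{lem:cells}, both $[\phi]$ and $e$ lift along a morphism $x\colon N_0\to A$ from a complex over $Z$. We may also arrange that $[1_M]$ and $p$ have the same image in $K_0(N_0)$.

Let $N_0'$ and $A'$ be the cones of $P\to N_0$ and of $e$. Complete $(\mathrm{id}_P,x)$ to a morphism of triangles by $x'\colon N_0'\to A'$. By hypothesis, $x'$ factors through some $N'\in\F_{m_k}$. Since $N_0'$ is supported in the open set $Z$, we may replace $N'$ by $N'(Z)$, which is a complex over $Z$.

Complete the composite $N'\to A'\to\Sigma P$ to a triangle $P\to N\to N'\to\Sigma P$. Then $N$ is a complex over $Z$ of dimension at most $m_k$, and $P$ is a summand of its $0$-skeleton. We obtain morphisms of triangles that are the identity on $P$, with middle terms $y_0\colon N_0\to N$ and $z_0\colon N\to A$. The difference $x-z_0y_0$ vanishes in $A'$, so it equals $e\kappa$ for some $\kappa\colon N_0\to P$. Thus $x$ is the composite
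\[
N_0\xrightarrow{(y_0,\kappa)}N\oplus P\xrightarrow{(z_0,e)}A .
\]
The image of $[1_M]$ in $K_0(N\oplus P)$ is the image of $p$, so it comes from the $0$-skeleton.

Let $T$ be a unital block, tight over $Z$, that is isomorphic to $N\oplus P$ with this unit class. Then $T\in\D_k$ by Proposition \ref{prop:block}, and Lemma \ref{lem:factor} gives the factorization.
\end{proof}

An arbitrary unit class costs at most one more step. Let $\mathcal O$ be the corner of $\Oi$ given by a nonzero projection of class zero.

\begin{lemma}\label{lem:unit}
If $A$ is separable, unital and $\Oi$-stable, and $A\otimes\mathcal O\in\D_k$, then $A\in\D_{k+1}$.
\end{lemma}

\begin{proof}
Choose a projection $p\ne0,1$ in $\Oi$, and projections $q\ge p$ and $q'\ge1-p$ of class zero. In $A\otimes\Oi$ put $h=1\otimes p$ and
\[
C=A\otimes q\Oi q+\C1,\qquad D=A\otimes q'\Oi q'+\C1,\qquad E=C^*(1,h).
\]
Both $C$ and $D$ are isomorphic to $(A\otimes\mathcal O)\oplus\C$. These data decompose $A\otimes1$ with no error. Conclude as at the end of the proof of Lemma \ref{lem:enders}.
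\end{proof}

\section{Main results}

The first theorem makes no assumption of pure infiniteness or separability.

\begin{theorem}\label{thm:lower}
If a unital $C^*$-algebra $A$ has complexity rank at most $k<\omega$, then $\dim_KA\le\lfloor2^{k+1}/3\rfloor$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basic}, every element of $[N,A]$ comes from a separable subalgebra in $\D_k$. So we may assume that $A$ is separable. For $k=0$ it is then AF. Separable algebras of finite complexity are nuclear, so the inductive step follows from Proposition \ref{prop:MV} and \eqref{eq:double}.
\end{proof}

\begin{theorem}\label{thm:main}
For a nonzero separable unital purely infinite $C^*$-algebra $A$, the following are equivalent.

{\rm(i)} $A$ has finite complexity.

{\rm(ii)} $A$ has complexity rank at most $\omega$.

{\rm(iii)} $A$ is nuclear, has the ideal property, and all its ideals satisfy the UCT.

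\noindent Suppose that these hold, and put $d=\dim_KA$. If $d=\infty$, then $\crk(A)=\omega$. If $d<\infty$, then
\[
\lambda(d)\le\crk(A)\le\lambda(d)+1,\qquad\text{where }\lambda(d)=\max\{1,\lfloor\log_23d\rfloor\},
\]
and $\crk(A)=\lambda(d)$ when $[1_A]=0$ in $K_0(A)$.
\end{theorem}

\begin{proof}
Assume (i). By Remark \ref{rem:closure}, $A$ and all its quotients are nuclear and satisfy the UCT. Hence the ideals satisfy the UCT too. The ideal property holds by Lemma \ref{lem:basic}. This proves (iii).

Assume (iii). Then $A$ is $\Oi$-stable, so it is a limit of unital blocks by Proposition \ref{prop:limit}. Let $M$ be a unital block, and mark $M\otimes\mathcal O$ by all its ideals. It is then tight over its support, it is a complex over that set, and its unit has class zero. By Proposition \ref{prop:block} and Lemma \ref{lem:unit}, $\crk(M)<\omega$. So $A\in\D_\omega$, which is (ii). Clearly (ii) implies (i).

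Since $A$ is not finite, its rank is at least one. Together with Theorem \ref{thm:lower}, this gives the lower bound and settles the case $d=\infty$. If $d<\infty$ and $[1_A]=0$, then Proposition \ref{prop:upper} with $P=0$ gives $\crk(A)\le\lambda(d)$. For a general unit class, apply this to $A\otimes\mathcal O$ and use Lemma \ref{lem:unit}.
\end{proof}

The proof that (i) implies (iii) does not use pure infiniteness. So if $A$ is any separable unital algebra of finite complexity, then $\crk(A\otimes\Oi)\le\omega$.

The next corollary is a converse to \cite[Theorem 4.1]{AL}. It extends the computation for Kirchberg algebras in \cite{JW} to arbitrary ideal lattices.

\begin{corollary}
Let $A$ be nonzero, separable, unital, nuclear and purely infinite, and suppose that its ideals satisfy the UCT. If $A$ has real rank zero, then $\crk(A)\le2$. Moreover, $\crk(A)=1$ if and only if $A$ has real rank zero and $K_1(A/I)$ is torsion free for every ideal $I$.
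\end{corollary}

\begin{proof}
Rank one passes to quotients. It implies real rank zero by \cite[Theorem 4.1]{AL}, and torsion-free $K_1$ by \cite[Theorem 4.1]{JW}. It remains to prove the upper bounds.

Consider first an object $B$ of the bootstrap class whose strata have $K_1=0$. Suppose that their $K_0$-groups are torsion free. These groups are then unions of finitely generated free groups, so each stratum lies in $\overline{\F_0}$. By Lemma \ref{lem:glue}, $B\in\overline{\F_0}$. Without this assumption, map a countable sum of cells onto all the groups $K_0(B_S)$. The map is onto $K_0$ of each stratum, because the ideals $B(U)$ have $K_1=0$. Its fibre therefore has strata with free $K_0$ and zero $K_1$. Hence $B\in\overline{\F_1}$.

Now let $A$ have real rank zero, and fix a marking. Map a countable sum $\mathbf P$ of cells over $\supp A$ onto the groups $K_0(A_S)$, $S\in\supp A$. Let $A'$ be the cone. Projections lift from quotients \cite{BP}, so the map is onto $K_0$ of each stratum. Thus each stratum of $A'$ has $K_0=0$, and its $K_1$-group is an extension of a free group by $K_1$ of the stratum of $A$. By the previous paragraph, $A'\in\overline{\Sigma\F_1}$.

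Exponential maps vanish, so $K_1(J/I)$ embeds in $K_1(A/I)$ for all ideals $I\subseteq J$. If the latter groups are torsion free, we even get $A'\in\overline{\Sigma\F_0}$.

As $K_0(A')=0$, some finite subsum $P$ of $\mathbf P$ hits $[1_A]$. The cone of $P\to A$ lies in $\overline{\F_0}*\{A'\}$. So it lies in $\overline{\F_2}$, and in $\overline{\F_1}$ in the torsion-free case. Apply Proposition \ref{prop:upper}.
\end{proof}

We turn to uniform Roe algebras. For a bounded geometry metric space $X$, the algebra $C_u^*(X)$ is the norm closure of the finite propagation operators on $\ell^2(X)$. For a group $G$ we write $C_u^*|G|$; it is isomorphic to $\ell^\infty(G)\rtimes_rG$.

\begin{theorem}\label{thm:roe}
Let $n\ge1$.

{\rm(i)} If $\Z^n$ coarsely embeds in a bounded geometry metric space $X$, then $C_u^*(X)\notin\D_k$ for $k<\lfloor\log_23n\rfloor$.

{\rm(ii)} The complexity rank of $C_u^*|\Z^n|\otimes\Oi$ is exactly $\lfloor\log_23n\rfloor$.
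\end{theorem}

\begin{proof}
(i) Let $\mathcal W\subseteq C_u^*|\Z|$ be generated by the shift $u$ and the projection onto $\ell^2(\mathbb N)$. The ideals generated by this projection and by its complement have sum $\mathcal W$ and intersection $\K$. The boundary of $[u]$ is, up to sign, the index of the unilateral shift, so it generates $K_0(\K)$. Boundary maps are compatible with external products. Hence in $\mathcal W^{\otimes n}\subseteq C_u^*|\Z^n|$, the class $\partial_n\cdots\partial_1([u]\times\cdots\times[u])$ generates $K_0(\K)$.

After restricting to a finite index subgroup, we may assume that the coarse embedding is injective. It then embeds $\mathcal W^{\otimes n}$ in $C_u^*(X)$. Let $I_i^\pm$ be the ideals of $C_u^*(X)$ generated by the images of the half-spaces $\{x_i\ge0\}$ and $\{x_i<0\}$. Neighbourhoods of any fixed radius of these $2n$ sets have finite intersection. So the intersection of the $2n$ ideals is $\K(\ell^2(X))$.

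By naturality and Lemma \ref{lem:ghost}, every algebra between $\mathcal W^{\otimes n}$ and $C_u^*(X)$ has $\dim_K\ge n$. Now apply Theorem \ref{thm:lower}.

(ii) Put $G=\Z^n$. Let $C(\Omega)\subseteq\ell^\infty(G)$ be a separable invariant subalgebra that is generated by projections and contains the periodic functions and the characteristic functions of the half-spaces. The algebras $A=C(\Omega)\rtimes G$ form a directed family with dense union in $C_u^*|G|$, and they contain $\mathcal W^{\otimes n}$. The lower bound follows from the proof of (i). It suffices to show that $A\otimes\Oi\in\D_{\lambda(n)}$.

The action on $\Omega$ is free, because $\Omega$ factors onto the profinite completion of $G$. So all ideals of $A$ come from invariant ideals of $C(\Omega)$ \cite{Re}. They are generated by projections and satisfy the UCT.

Fix a marking of $A$. Then $R\mapsto(R\otimes C(\Omega))\rtimes G$ is an exact functor from $KK^G$ to $KK(Y)$. By equivariant Bott periodicity \cite{Ka}, $\C\cong\Sigma^nC_0(\R^n)$ in $KK^G$. Filter $C_0(\R^n)$ by the complements of the skeleta of the tiling by unit cubes. This gives morphisms
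\[
0=R^{-1}\to R^0\to\cdots\to R^n=\C ,
\]
in which the cone of $R^{j-1}\to R^j$ is a finite sum of copies of $\Sigma^jC_0(G)$. Here $R^0\cong C_0(G)$, and $R^0\to\C$ generates $KK^G(C_0(G),\C)\cong\Z$.

Our functor sends $C_0(G)$ to $C(\Omega)\otimes\K$, and it sends this generator to the inclusion $C(\Omega)\to A$, up to sign. Since $C(\Omega)$ is AF, Lemma \ref{lem:glue} shows that the cone of this inclusion lies in $\overline{\Sigma\F_{n-1}}$.

The open subsets of $\Omega$ that correspond to the ideals $A_S$, $S\in\supp A$, cover $\Omega$. A clopen partition subordinate to this cover gives a finite sum $P$ of cells over $\supp A$ and a unital marked map $P\to C(\Omega)$. The cone of this map lies in $\overline{\F_1}$. Hence the cone of $P\to A$ lies in $\overline{\F_1*\Sigma\F_{n-1}}=\overline{\F_n}$. Proposition \ref{prop:upper} applies to $A\otimes\Oi$.
\end{proof}

We can now answer the question of Jaime and Willett for all ordinals up to $\omega$.

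\begin{corollary}
The complexity ranks of nonzero separable unital purely infinite $C^*$-algebras of finite complexity are exactly $1,2,3,\dots,\omega$. In particular, every ordinal $\alpha\le\omega$ is the complexity rank of a separable unital $C^*$-algebra.
\end{corollary}

\begin{proof}
No larger value occurs, by Theorem \ref{thm:main}. Let $A_n$ be one of the algebras $C(\Omega)\rtimes\Z^n$ in the last proof. Then $\crk(A_n\otimes\Oi)=\lambda(n)$, and $\lambda(m_k)=k$ for $k\ge1$. Let $A$ be the unitization of $\bigoplus_nA_n$. Then $A\otimes\Oi$ satisfies Theorem \ref{thm:main}(iii) and has quotients of unbounded finite rank. So its rank is $\omega$.
\end{proof}

\begin{corollary}
The complexity rank of $C_u^*|\Z^n|$ lies between $\lfloor\log_23n\rfloor$ and $n$. In particular, $C_u^*|\Z^3|$ has complexity rank three. The algebra $C_u^*|\Z\wr\Z|$ has complexity rank $\omega$.
\end{corollary}

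\begin{proof}
The lower bounds come from Theorem \ref{thm:roe}(i), since $\Z\wr\Z$ contains every $\Z^n$. The rank of $C_u^*(X)$ is at most the decomposition complexity rank of $X$ (\cite[Appendix A]{WY}; see also \cite[Section 4]{AL}). For $\Z^n$ the latter is at most $n$ \cite{GTY2}.

For $\Z\wr\Z$, fix $r$ and colour the quotient $\Z$ with two colours, in alternating intervals of length greater than $r$. The $r$-connected components of the preimage of each colour lie in translates of a fixed bounded neighbourhood of one finitely generated free abelian subgroup. So the decomposition complexity rank is at most $\omega$.
\end{proof}

\begin{corollary}
A bounded geometry metric space $X$ has property A if and only if $C_u^*(X)\otimes\Oi$ has finite complexity. The rank is then at most $\omega$.
\end{corollary}

\begin{proof}
Property A is equivalent to nuclearity of $C_u^*(X)$ \cite[Theorem 5.5.7]{BO}. Finite complexity implies nuclearity by Lemma \ref{lem:basic} and Remark \ref{rem:closure}.

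For the converse, consider countable inverse semigroups of partial translations whose idempotents form a Boolean algebra containing $X$. Require that the domain of each member $s$ be a union of four idempotents: its fixed set, and three sets $V$ with $s(V)\cap V=\emptyset$. Every partial translation admits such a partition. The groupoid of germs $\mathcal G$ of such a semigroup is second countable, ample and principal. As the diagonal expectation is faithful, the semigroup generates a copy of $C_r^*(\mathcal G)$.

These subalgebras are cofinal among the separable subalgebras of $C_u^*(X)$, and so are the separable nuclear ones. Interleaving two increasing sequences, we see that every finite set lies in a nuclear $C_r^*(\mathcal G)$. Then $\mathcal G$ is amenable \cite[Theorem 5.6.18]{BO}, and the ideals of $C_r^*(\mathcal G)$ come from open invariant sets \cite{Re}. So they are generated by projections, and they satisfy the UCT \cite{Tu}. By Theorem \ref{thm:main}, $C_u^*(X)\otimes\Oi$ is locally in $\D_\omega$.
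\end{proof}

\begin{remark}
The value $\lambda(d)+1$ in Theorem \ref{thm:main} does occur, and complexity rank is not Morita invariant. To see this, we first show that if $\crk(A)\le2$ and $A=I+J$, then the Mayer--Vietoris boundary $\partial[1_A]\in K_1(I\cap J)$ vanishes.

Choose $a\in I$ with $1-a\in J$, and decompose $\{a,1-a\}$ over $\D_1$ with a small tolerance. The pieces have real rank zero \cite{AL}. So we may perturb $h$ in $E$ to have finite spectrum. Let $e$ be its spectral projection for $[1/2,1]$. By \eqref{eq:dist}, $h=ha+h(1-a)$ is close to the ideal $C_0=(C\cap I)+(C\cap J)$ of $C$. Since $e=bh$ for some $b\in E$ of norm at most $2$, the projection $e$ is close to a projection in $C_0$. Exponential maps vanish in $C$, so $\partial[e]=0$. In the same way $\partial[1-e]=0$.

Now let $p\in M_2(C(\mathbb T^2))\subseteq M_2(C_u^*|\Z^2|)$ be the Bott projection. It is full, and $[p]=[1]\pm[u]\times[u]$. The proof of Theorem \ref{thm:roe} shows that $\partial_1[p]\ne0$. Hence $pM_2(C_u^*|\Z^2|)p\notin\D_2$, although $C_u^*|\Z^2|$ has rank two. Similarly, $pM_2(A_2)p\otimes\Oi$ has $d=2$ and rank three.
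\end{remark}

\begin{remark}
Our upper bounds use pure infiniteness in an essential way. We do not know whether $C_u^*|\Z^n|$ itself has rank $\lfloor\log_23n\rfloor$ for all $n$; the first open case is $n=4$. Nor do we know whether any $C^*$-algebra of finite complexity has rank greater than $\omega$.
\end{remark}

\end{document}
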